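\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\blank}{\mathord{?}}

\title{Exponential lower bounds for text indexing with errors\\ beyond the pointer machine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An approximate text index stores a text of length $n$ so that, given a pattern of length $m$, one can list the $\occ$ substrings within Hamming or edit distance $k$ of the pattern. Navarro conjectured that the size or the query time of such an index must grow exponentially with~$k$. For $k=o(\log n)$, the known exponential lower bounds hold only on the pointer machine. They say nothing about indexes that compress, hash or otherwise encode their answers, and recent indexes of this kind use linear space.

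We prove an unconditional exponential lower bound with no assumption on how the index is encoded or addressed. For every constant $\gamma>0$ and every $k$ between a large constant and $\log n$, an index with query time $\Oh(m+n^{1-\gamma}+\occ)$ must use $n\cdot2^{\Omega(k)}$ words. The one restriction concerns working memory: while it lists the occurrences, the query algorithm may write only to $\Oh(1)$ registers and two unbounded stacks. The search that precedes the listing is unrestricted. This model contains the pointer machine and the usual form of word-RAM reporting algorithms.

The bound holds for mismatches and for differences, for randomised indexes, and for dictionary look-up. It holds over the binary alphabet once $k$ exceeds a constant multiple of $\sqrt{\log n}$. It follows from a general lower bound for reporting problems, which plays in this model the role of Chazelle's lemma for the pointer machine.
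\end{abstract}

\section{Introduction}

A text index is built once for a long string and then searched many times. In applications such as the search of genomic databases, the text and the patterns both contain errors, so the index has to find the substrings that are close to the pattern. Closeness is usually measured by the Hamming distance, which counts substitutions (\emph{mismatches}), or by the edit distance, which also counts insertions and deletions (\emph{differences}).

Exact search takes linear space and optimal time. With $k$ errors, every known index with sublinear query time pays a factor exponential in $k$, in its size or in its query time. Navarro conjectured in 2010 that this cannot be avoided (see~\cite{CFS19}). Cohen-Addad, Feuilloley and Starikovskaya~\cite{CFS19} gave two kinds of evidence. For $k=\Theta(\log n)$ they proved a RAM lower bound conditional on the Strong Exponential Time Hypothesis (SETH). For $k$ between roughly $\sqrt{\log n}$ and $\log n$ they proved an exponential space bound on the pointer machine.

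The pointer machine no longer describes the best indexes. In that model, an occurrence can be reported only by walking to a node that stores it. The index of Kociumaka and Radoszewski~\cite{KR26} instead recovers occurrences from rank and select structures. The index of Bibbens, Borevitz and McCauley~\cite{BBM26} recomputes them by function inversion. It has \emph{linear} size for every $k$, and pays for this with a high cost per occurrence. Could a better encoding remove that cost? Pointer-machine bounds cannot answer this question, and it is unsafe to assume that they carry over: a recent preprint~\cite{SetInt26} refutes on the word RAM a set intersection conjecture whose pointer-machine version is a theorem~\cite{AN16}.

\paragraph*{Our results.}
We show that no encoding removes that cost, as long as the query algorithm lists the occurrences using a constant number of registers and two stacks. An index with constant cost per occurrence must then either use $n\cdot2^{\Omega(k)}$ words or spend $n^{1-o(1)}$ additional time on some query, which is almost the time needed to scan the text. The result is unconditional and covers all $k$ from a large constant up to $\log n$. To our knowledge, it is the first space bound exponential in $k$ for this problem in a model that allows arbitrary encodings. Section~\ref{sec:results} gives the precise statement and its limitations, and Table~\ref{tab:bounds} compares it with earlier bounds.

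\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|l|l|}
\hline
\textbf{Model} & \textbf{Range of $k$} & \textbf{Query time} & \textbf{Lower bound} & \\
\hline\hline
RAM, under SETH & $\Theta(\log n)$ & $n^{1-\gamma}$ & no polynomial-time & \cite{CFS19}\\
 & & & construction & \\
\hline
Pointer machine & even, $o(\log n)$, & $m+\big(\frac{\log n}{2k}\big)^k+\occ$ & space $n\cdot2^{\Omega(k)}$ & \cite{CFS19}\\
 & at least $\frac{8}{\sqrt3}\sqrt{\log n}$ & & & \\
\hline
Pointer machine, & at most $\log_Qn$ & $m+Q+\occ$ & space $\frac nk\,\Theta\big(\frac{\log_Qn}{k}\big)^{k-1}$ & \cite{AN16}\\
$k$ wildcards & & & & \\
\hline
Any encoding, $\Oh(1)$ & from a constant & $m+n^{1-\gamma}+\occ$ & space $n\cdot2^{\Omega(k)}$ & Thm.~\ref{th:main}\\
registers, two stacks & to $\log n$ & & & \\
\hline
\end{tabular}
\caption{Lower bounds for text indexing with $k$ errors. Query times are up to constant factors.}
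\label{tab:bounds}
\end{table}

\subsection{Related work and background.}

Logarithms are to base two, and $[L]=\{1,\dots,L\}$.

\subsubsection{Dictionary look-ups.}

\begin{problem}\textbf{Dictionary look-up with $k$ mismatches (differences)}\\
\emph{Input:} A list of strings $D_1,\dots,D_N$ of length $m$, of total length at most $n$.\\
\emph{Output:} A data structure that, given a string $P$ of length $m$, lists all $h$ such that $D_h$ is within Hamming (edit) distance $k$ of $P$.
\end{problem}

The problem goes back to Minsky and Papert~\cite{MP69}. For strings of logarithmic length, SETH excludes strongly sublinear query time after polynomial preprocessing~\cite{AW15,R18}. The unconditional bounds that allow arbitrary encodings are much weaker. The cell-probe bound of Barkol and Rabani~\cite{BR02} is below the length of the query. Beame and Vee~\cite{BV02} limit the working memory of the query algorithm, as we do, and obtain bounds slightly above that length.

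\subsubsection{Text indexing.}

\begin{problem}\textbf{Text indexing with $k$ mismatches (differences)}\\
\emph{Input:} A text $T$ of length $n$.\\
\emph{Output:} A data structure that, given a pattern $P$ of length $m$, lists the starting positions of the substrings of $T$ within Hamming (edit) distance $k$ of $P$.
\end{problem}

For mismatches, the $k$-errata tree of Cole, Gottlieb and Lewenstein~\cite{CGL04} takes $n\cdot\Oh(\log n)^k/k!$ words and answers a query in time $\Oh(m+\occ)+\Oh(\log n)^k\log\log n/k!$. For constant $k$, the space was recently lowered to $\Oh(n\log^{k-1}n)$~\cite{KR26}. Over constant alphabets, Chan et al.~\cite{CLSTW11} achieve linear space with query time $\Oh(m+\occ)+\Oh(\log n)^{k(k+1)}\log\log n$. The linear-space index of~\cite{BBM26} works over any alphabet, with query time $\tilde\Oh\big(m+3^k\binom{\log n}{k}^4+\binom{\log n}{k}^2\occ\big)$. For $k=o(\log n)$ its middle term is $n^{o(1)}$. An exponential space bound on the RAM must therefore limit the cost per occurrence.

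\subsubsection{Lower bounds for reporting.}

On the pointer machine, space bounds for query time $Q+\Oh(\occ)$ come from the frameworks of Chazelle~\cite{C90} and Afshani~\cite{A13}. Afshani and Nielsen~\cite{AN16} applied them to patterns with $k$ wildcards. Over large alphabets a wildcard can be replaced by a letter absent from the text, so their bounds also apply to mismatches. For small $k$ and $Q$ they are larger than ours, but they hold only on the pointer machine.

Little is known once encodings are allowed. The best static cell-probe lower bounds are logarithmic in the number of queries~\cite{L12}, and an additive term $Q$ easily absorbs them. The closest work to ours is by Gr\o nlund and Larsen~\cite{GL16}. They bound the space needed for ball inheritance, a procedure that decodes one reported point at a time. Kempa and Kociumaka~\cite{KK26} transferred this bound to suffix array queries. The resulting space overheads are at most logarithmic.

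\subsection{Our results and techniques.}\label{sec:results}

\paragraph*{The model.}
Words have $w$ bits, where $2\log n\le w\le\omega\log n$ for a constant $\omega$.

\begin{definition}[Stack model]\label{def:model}
A data structure is an array of $S$ words that is an arbitrary function of the input. If the input is kept, it is part of this array. A query is answered in two phases.
\begin{itemize}
\item The \emph{search phase} produces a read-only \emph{scratch array} of at most $Q$ words, which is an arbitrary function of the input and the query.
\item The \emph{reporting phase} is run by a machine with a state of $s$ words (\emph{registers}) and two initially empty stacks of words. In each step the machine receives one \emph{hint} bit and takes at most one action: it reads a cell of the data structure, reads a cell of the scratch array, pushes a word, pops a word, or outputs an answer. The action is an arbitrary function of the query, the state and the hint. The next state is an arbitrary function of these and of the word read or popped.
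\end{itemize}
The data structure has \emph{overhead} $Q$ and \emph{cost $c$ per occurrence} if, for every input and query, some sequence of hints makes the machine output all $\occ$ answers within $Q+c\cdot\occ$ steps. Repeated and superfluous outputs are allowed. Everything may also depend on a free random string, in which case we require the guarantee to hold with probability at least $2/3$ for each input and query.
\end{definition}

The pointer machine of~\cite{C90,CFS19} is a special case. Store each node in $\Oh(1)$ words and traverse the explored subgraph depth-first, with the hints saying which pointers to follow.

The model also contains every word-RAM index that first locates some subtrees or array intervals, by any method, and then expands them by a loop or a recursion with $\Oh(1)$ local variables. The $k$-errata tree is of this form. So is any index in which, after the search, the $j$th occurrence or the next occurrence can be decoded from $\Oh(1)$ cells. Tests that only steer the control flow, such as a check for duplicates, can be replaced by hints and may therefore use any amount of memory.

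\begin{theorem}\label{th:main}
For all $0<\gamma\le1/2$ and $\omega\ge2$ there is an integer $K$ with the following property. Let $c,s$ be positive integers and $p=Kcs$. Consider a data structure in the stack model for text indexing or dictionary look-up, with $k$ mismatches or with $k$ differences. Suppose that it has $s$ registers, overhead $c(m+n^{1-\gamma})$ and cost $c$ per occurrence. Then it uses at least
\[
n\cdot2^{k/p^{29}}
\]
words in each of the following cases:
\begin{enumerate}
\item[(a)] the alphabet has size $n$ and $p^{30}\le k\le\log n$;
\item[(b)] the alphabet is binary and $p^{30}\sqrt{\log n}\le k\le\log n$.
\end{enumerate}
\end{theorem}

For constant $c$ and $s$ the bound is $n\cdot2^{\Omega(k)}$. When $k$ is a small constant multiple of $\log n$, it is $n^{1+\Omega(1)}$, and for mismatches the $k$-errata tree matches it up to the constant in the exponent. The theorem also shows that space $n\cdot k^{\Oh(1)}$ forces $cs\ge k^{\Omega(1)}$. The index of~\cite{CLSTW11} suggests that the condition in (b) cannot be weakened much, since its overhead is $m+n^{o(1)}$ for $k=o(\sqrt{\log n/\log\log n})$. We have not optimised the constants or the exponents.

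Theorem~\ref{th:main} does not settle Navarro's conjecture on the unrestricted RAM. It does not cover reporting algorithms that combine words fetched from a large random-access workspace, for instance to decode an error-correcting code as long as the output. Like the pointer-machine bounds, it also says nothing about queries that only ask whether an occurrence exists.

\paragraph*{A general lower bound for reporting.}
We use an encoding argument in the tradition of cell sampling~\cite{S04,PTW10,L12}. The input is a list of random items. Each reported occurrence tells us that an item lies in the query range, and so reveals information about it. If a few cells let us reproduce many occurrences, the input can be compressed.

Our queries make polynomially many probes, so a small sample of cells almost never suffices for a whole query. We therefore cut each run into short pieces, an idea that goes back to Borodin and Cook~\cite{BC82}. The flow of data in a two-stack machine forms a planar graph, so the separator theorem~\cite{LT80} gives pieces that can be replayed from short descriptions.

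\paragraph*{Choosing the pieces.}
The main difficulty is that a uniform sample of cells may keep reproducing the same few items. This happens, for example, if every query reporting an item also reads a cell that belongs to that item. Gr\o nlund and Larsen~\cite{GL16} met the same obstacle and overcame it by eliminating probes one at a time. That method needs the first probe to depend only on the query, whereas our pieces start from states that depend on the input.

We proceed differently. We give each item much more entropy than one query reveals, so that each of up to $\lambda$ different queries reveals something new about it. We then need a set of pieces in which the cells are shared many times but no item appears more than $\lambda$ times. Section~\ref{sec:balanced} shows that such a set exists whenever the data structure is small, whatever the pieces look like. The proof uses a gradual random deletion process. Chakraborti, Janzer, Methuku and Montgomery~\cite{CJMM24a,CJMM24b} used a process of the same kind to regularise graphs.

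\paragraph*{Hard instances.}
Section~\ref{sec:reporting} proves the general bound. In Section~\ref{sec:dictionary} we apply it to random strings and to queries that fix a few coordinates, an instance close to those of~\cite{AN16}. Section~\ref{sec:text} passes from dictionaries to texts by inserting separators, as in~\cite{CFS19}. Our patterns need all $k$ errors to match anything, so the same instances serve for mismatches and for differences.

\section{Balanced subfamilies}\label{sec:balanced}

A \emph{hypergraph} $\F$ is a finite family of nonempty sets, called edges, in which repetitions are allowed. We write $|\F|$ for the number of edges and $V(\F)$ for their union. The degree of a vertex is the number of edges that contain it. The next lemma says that if the maximum degree exceeds the average degree only by a small power, then both can be brought down to large constants.

\begin{lemma}\label{lem:balanced}
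Let $\tau\ge1$ be an integer, $C\ge1$ and $\lambda\ge2^{12}C\tau^6$. Let $\HH$ be a nonempty hypergraph with edges of size at most $\tau$ and degrees at most $\Delta$. If
\[
|V(\HH)|\le\frac{|\HH|}{\Delta}\cdot\Big(\frac\Delta\lambda\Big)^{1/(4\tau)},
\]
then $\HH$ has a nonempty subfamily $\F$ with degrees at most $\lambda$ and $|V(\F)|\le|\F|/C$.
\end{lemma}

For a nonempty hypergraph $\F$ with degrees at most $D$, define
\[
\rho(\F,D)=D\cdot|V(\F)|/|\F|.
\]
The degrees sum to at least $|\F|$, so $\rho(\F,D)\ge1$. Let $J=128\tau^4$. We first show that $D$ can be roughly halved while $\rho$ shrinks.

\begin{claim}\label{cl:halving}
Let $\F$ be a nonempty hypergraph with edges of size at most $\tau$ and degrees at most $D$, where $D\ge J$. There are a number $D'\in[D/2,\,9D/16]$ and a nonempty $\F'\subseteq\F$ with degrees at most $D'$ such that
\[
\rho(\F',D')\le\Big(1-\frac1{4\tau}\Big)\rho(\F,D)+2\tau J.
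\]
\end{claim}

\begin{proof}
Let $\eps=1/(16\tau)$ and $D'=\lceil(1+\eps)D/2\rceil$. Since $\eps D\ge2$, we have $D'\le(1+2\eps)D/2\le9D/16$. Call a vertex \emph{light} if its degree is at most $D/J$, and \emph{heavy} otherwise. There are at most $\tau J|\F|/D$ heavy vertices.

Keep each light vertex independently with probability $1-1/(2\tau)$. For each edge, the probability that all its light vertices are kept is at least $1/2$. Give each edge an independent coin, biased so that with probability exactly $1/2$ all its light vertices are kept and its coin shows heads. Let $\F_1$ consist of the edges for which this happens. Then
\[
\E|\F_1|=\frac{|\F|}2,\qquad\E|V(\F_1)|\le\Big(1-\frac1{2\tau}\Big)|V(\F)|+\frac{\tau J|\F|}D.
\]

Light vertices already have degree at most $D'$. Let $v$ be a heavy vertex, with degree $d_v$ in $\F$ and degree $X_v$ in $\F_1$. Two different edges survive independently unless they share a light vertex. An edge containing $v$ has at most $\tau-1$ light vertices. Its survival is therefore correlated with that of at most $1+(\tau-1)D/J\le\tau D/J$ edges, itself included. Each covariance is at most $1/4$, so
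\[
\mathrm{Var}(X_v)\le\frac{d_v\tau D}{4J}.
\]
We have $D'\ge\E X_v+a$ for $a=\eps D/2$, and $\max\{z-a,0\}\le z^2/(4a)$ for all real $z$. Hence
\[
\E\max\{X_v-D',0\}\le\frac{\mathrm{Var}(X_v)}{2\eps D}\le\frac{d_v\tau}{8\eps J}.
\]
Summed over the heavy vertices, this is at most $\tau^2|\F|/(8\eps J)=\eps|\F|/4$.

For each heavy $v$, select $\max\{X_v-D',0\}$ edges of $\F_1$ that contain $v$, and delete all selected edges. The remaining hypergraph $\F'$ has degrees at most $D'$, and $\E|\F'|\ge(1-\eps)|\F|/2$. Outcomes with $\F'$ empty contribute nothing to $\E|\F'|$ or to $\E|V(\F')|$. So in some outcome $\F'$ is nonempty and $|V(\F')|/|\F'|\le\E|V(\F')|/\E|\F'|$. For this outcome,
\[
\rho(\F',D')\le\frac{1+2\eps}{1-\eps}\left(\Big(1-\frac1{2\tau}\Big)\rho(\F,D)+\tau J\right).
\]
The first factor is at most $1+4\eps=1+1/(4\tau)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:balanced}]
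The hypothesis says that $\rho(\HH,\Delta)\le(\Delta/\lambda)^{1/(4\tau)}$. In particular $\Delta\ge\lambda$. Start from $(\HH,\Delta)$ and apply Claim~\ref{cl:halving} as long as the degree bound exceeds $\lambda$, which is possible because $\lambda\ge J$. After some number $i\ge0$ of rounds we reach a pair $(\F,D)$ with $\lambda/2<D\le\lambda$. Since $D\ge\Delta/2^i$, we have $2^i\ge\Delta/\lambda$. Summing a geometric series gives
\[
\rho(\F,D)\le2^{-i/(4\tau)}\rho(\HH,\Delta)+8\tau^2J\le1+2^{10}\tau^6\le2^{11}\tau^6.
\]
Therefore $|V(\F)|/|\F|=\rho(\F,D)/D\le2^{12}\tau^6/\lambda\le1/C$.
\end{proof}

\section{Lower bound for range reporting}\label{sec:reporting}

\subsection{Theorem and proof outline.}

Fix a finite universe $U$, with the uniform measure, and a family $\R$ of subsets of $U$, called \emph{ranges}. In \emph{range reporting}, the input is a list $x=(x_1,\dots,x_N)\in U^N$. A query is a range $R\in\R$, and its answers are the \emph{items} $h\in[N]$ with $x_h\in R$.

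\begin{definition}
The family $\R$ is \emph{$(b,\Delta,\lambda)$-scattered} if:
\begin{enumerate}
\item every range has measure $2^{-b}$;
\item every point of $U$ lies in exactly $\Delta$ ranges;
\item for $1\le j\le\lambda$, the intersection of any $j$ distinct ranges has measure at most $2^{-jb/2}$.
\end{enumerate}
\end{definition}

Such a family has $|\R|=\Delta2^b$ ranges. On a uniformly random input, a query has $t=N2^{-b}$ answers in expectation.

\begin{theorem}\label{th:general}
There is an absolute constant $A\ge2^{17}$ with the following property. Let $c,s,Q,p$ be positive integers and let $\R$ be $(b,\Delta,p^{13})$-scattered. Consider a data structure for range reporting in the stack model with space $S$, word size $w$, $s$ registers, overhead $Q$ and cost $c$ per occurrence. Suppose that
\[
N,S,|\R|\le2^w,\qquad Acs\,w/b\le p\le b,\qquad\Delta Q\le t.
\]
Then
\[
S\ge N\left(\frac{\Delta^{1/(4p^2)}}{16p^2}-3\right).
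\]
\end{theorem}

Throughout this section, let $\tau=p^2$, $\lambda=p^{13}$ and $B=\lceil6ct\rceil$. Note that $w\ge b$ and $B\le7ct$. We assume for a contradiction that
\begin{equation}\label{eq:small}
S/N+3<\Delta^{1/(4\tau)}/(16\tau).
\end{equation}
In particular, $B\ge t\ge\Delta\ge\tau$.

We first fix the random string and cut the runs into pieces. We then define \emph{witnesses}, which are short strings that reveal much information about the input, and show that most inputs have none. Finally, we use Lemma~\ref{lem:balanced} to build a witness for at least a third of the inputs.

\subsection{Fixing the runs.}

For each random string, input $x$ and range $R$, choose a sequence of hints that meets the guarantee of Definition~\ref{def:model}, and truncate the resulting run after $B$ steps. If there is no such sequence, take the empty run. Call a pair $(R,h)$ \emph{found} if $x_h\in R$ and the truncated run for $R$ outputs $h$. Every input has at most $\Delta N$ found pairs.

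\begin{claim}\label{cl:found}
For some choice of the random string, at least a third of the inputs have at least $\Delta N/4$ found pairs.
\end{claim}

\begin{proof}
Let $x$ be uniformly random, fix a pair $(R,h)$, and condition on $x_h\in R$. By Markov's inequality, with probability at least $3/4$ the query $R$ has at most $4t$ other answers. For each such $x$, the guarantee holds with probability at least $2/3$. In that case $h$ is output within $Q+c(4t+1)\le6ct$ steps. The expected number of found pairs is thus at least $|\R|\cdot N\cdot2^{-b}/2=\Delta N/2$.

Fix a random string for which the expectation over $x$ is at least $\Delta N/2$. The number of found pairs never exceeds $\Delta N$, so it is at least $\Delta N/4$ with probability at least $1/3$.
\end{proof}

We keep this random string from now on. For each found pair $(R,h)$, we \emph{credit} the pair to the first step of the run for $R$ that outputs $h$.

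\subsection{Cutting a run into pieces.}

This is the only place where we use the restriction on working memory.

\begin{fact}[Lipton and Tarjan~\cite{LT80}]\label{fact:separator}
There is a constant $A_0$ such that, for every $\tau\ge1$, every planar graph with at most $B$ vertices has a set of at most $A_0B/\sqrt\tau$ vertices whose removal leaves components of at most $\tau$ vertices.
\end{fact}

We take $A$ to be an integer with $A\ge\max\{2^{17},\,448(3A_0+9)\}$.

\begin{lemma}\label{lem:pieces}
For every input, the steps of each run can be partitioned into \emph{pieces} of at most $\tau$ steps, and each piece can be given a binary string called its \emph{seed}, so that the following hold.
\begin{enumerate}
\item A fixed procedure, independent of the input, takes a seed and a table containing the cells read in the piece, and outputs the pairs credited to the steps of the piece. It also detects where the seed ends.
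\item Every seed has at least $w$ bits, and the seeds of all runs have total length at most $b\Delta N/64$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider one run. Form a graph on its steps by joining consecutive steps, and by joining each pop to the push of the entry that it removes. Draw the steps on a line, with the edges of the first stack above it and those of the second stack below it. The edges of one stack do not cross, so the graph is planar. Its degrees are at most three.

Apply Fact~\ref{fact:separator}. Let the initial pieces be the components and the individual removed vertices. Then merge two pieces as long as their total size is at most $\tau$. At the end, at most one piece has size at most $\tau/2$, so there are at most $2B/\tau+1\le3B/\tau$ pieces. At most $3A_0B/p$ edges join different pieces.

The seed of a piece starts with the name of the range, in $w$ bits. It then lists the steps of the piece in order of time, and gives five bits for each of them:
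\begin{itemize}
\item the hint;
\item whether the preceding step of the run belongs to the piece;
\item for a push or a pop, whether the matching pop or push belongs to the piece;
\item whether a pair is credited to the step;
\item whether this is the last step of the piece.
\end{itemize}
If the step has no predecessor in the piece, the seed also gives the state before the step, in $sw$ bits. If the step is a pop whose push lies outside the piece, the seed also gives the popped word.

These data suffice to replay the piece. The state before each step is either given or has just been computed, and together with the range and the hint it determines the action. Cells are looked up in the table. The pushes and pops that are matched inside the piece still obey the stack discipline, so the procedure simulates them on two stacks of its own. This proves the first property.

Each state or word in a seed can be charged to an edge between different pieces, except for the initial state of the run. The seeds of one run therefore have total length at most
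\[
5B+\frac{3B}{\tau}\,w+\Big(\frac{3A_0B}p+1\Big)sw\le B\Big(5+(3A_0+4)\frac{sw}p\Big).
\]
We have $|\R|\cdot B\le7c\Delta N$. The hypotheses give $csw/p\le b/A$ and $c\le p/A\le b/A$. The total over all runs is thus at most $7(3A_0+9)\,b\Delta N/A\le b\Delta N/64$.
\end{proof}

\subsection{Witnesses.}

We describe a decoder that turns a binary string into a set of pairs $(R,h)$. The string starts with a table of cells. Each entry consists of a bit $1$, a bit saying whether the cell is in the data structure or in a scratch array, the name of the range in the latter case, an address and a word. An entry thus takes at most $3w+2\le4w$ bits. A bit $0$ ends the table, and the rest of the string is a sequence of seeds. The decoder replays all the seeds and returns the set $\Pi$ of pairs obtained. It rejects the string if it is malformed or if a cell is missing.

A string of length $\ell\ge4$ is a \emph{witness} for an input $x$ if the decoder returns a set $\Pi$ such that:
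\begin{enumerate}
\item every item occurs in at most $\lambda$ pairs of $\Pi$;
\item $\ell\le b|\Pi|/4$;
\item $x_h\in R$ for all $(R,h)\in\Pi$.
\end{enumerate}

\begin{lemma}\label{lem:witness}
At most an eighth of the inputs have a witness.
\end{lemma}

\begin{proof}
Fix a string of length $\ell$ that satisfies the first two conditions, which do not depend on $x$. Suppose that item $h$ occurs in $j_h$ pairs. These pairs have distinct ranges and $j_h\le\lambda$, so a random $x_h$ lies in all of them with probability at most $2^{-j_hb/2}$. The points $x_h$ are independent, so the third condition holds with probability at most $2^{-b|\Pi|/2}\le2^{-2\ell}$. The union bound over all strings gives $\sum_{\ell\ge4}2^\ell\cdot2^{-2\ell}=1/8$.
\end{proof}

\subsection{Wrapping up.}

By Claim~\ref{cl:found} and Lemma~\ref{lem:witness}, some input $x$ has at least $\Delta N/4$ found pairs and no witness. We reach a contradiction by constructing a witness for $x$.

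The \emph{yield} of a piece is the number of pairs credited to its steps. Call a piece \emph{useful} if the length of its seed is at most $b/8$ times its yield. A useful piece has positive yield. By Lemma~\ref{lem:pieces}, the pieces that are not useful have total yield at most $\Delta N/8$. The useful ones therefore have total yield at least $\Delta N/8$, and their number $M$ satisfies
\begin{equation}\label{eq:M}
M\ge\Delta N/(8\tau).
\end{equation}

Define a hypergraph $\HH$ with one edge for each useful piece. The edge contains the cells read in the piece and the items of the pairs credited to it. Scratch cells of different ranges count as different vertices. Each step contributes at most one vertex, so the edges have size at most $\tau$. An item has degree at most $\Delta$, because it lies in $\Delta$ ranges and each pair is credited only once.

A cell may have a degree $d>\Delta$. We replace such a cell by $\lceil d/\Delta\rceil$ copies and distribute its edges among them, at most $\Delta$ to each. Over all cells, this adds at most $\tau M/\Delta$ vertices. There are $N$ items, $S$ cells in the data structure, and at most $|\R|\cdot Q=2^b\Delta Q\le N$ scratch cells. By~\eqref{eq:M} and~\eqref{eq:small},
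\[
|V(\HH)|\le S+2N+\frac{\tau M}\Delta\le\frac M\Delta\cdot8\tau\Big(\frac SN+3\Big)<\frac M\Delta\cdot\frac{\Delta^{1/(4\tau)}}2\le\frac M\Delta\Big(\frac\Delta\lambda\Big)^{1/(4\tau)}.
\]
The last step uses $\lambda^{1/(4\tau)}=p^{13/(4p^2)}\le2$.

Let $C=32w/b$. Since $p\ge2^{17}w/b$, we have $2^{12}C\tau^6\le p^{13}=\lambda$. Lemma~\ref{lem:balanced} gives a nonempty set $\F$ of useful pieces with degrees at most $\lambda$ and $|V(\F)|\le|\F|/C$. Write down the table of the cells read in these pieces, followed by their seeds. The decoder returns the set $\Pi$ of the pairs credited to the pieces of $\F$. Its size is their total yield, so $|\Pi|\ge|\F|$. We check the three conditions.

An item lies in at most $\lambda$ edges of $\F$. Each piece belongs to a single range, so it contributes at most one pair with that item. This gives the first condition.

The seeds take at most $b|\Pi|/8$ bits, because the pieces are useful. The set $V(\F)$ contains a copy of every cell in the table and at least one item. The table, with its final bit, therefore takes at most $4w|V(\F)|\le b|\F|/8\le b|\Pi|/8$ bits. The whole string has at least $w\ge4$ bits. This gives the second condition.

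The third condition holds because all credited pairs are found. So $x$ has a witness. This contradiction proves Theorem~\ref{th:general}.\qed

\section{Lower bounds for dictionary look-up}\label{sec:dictionary}

\subsection{Definition of the ranges.}

Let $U=[\sigma]^L$ with $\sigma\ge2$. For $W\subseteq[L]$ and $\kappa\in[\sigma]^W$, the \emph{subcube} $R(W,\kappa)$ consists of the strings that agree with $\kappa$ on $W$.

\begin{lemma}\label{lem:subcubes}
Let $r,\lambda$ be positive integers with $L\ge6\lambda r$. There is a $(r\log\sigma,\,2^{\lfloor r/\lambda\rfloor},\,\lambda)$-scattered family of subcubes, each of which fixes exactly $r$ coordinates.
\end{lemma}

\begin{proof}
Let $a=6\lambda$ and $z=\lceil r/\lambda\rceil$. Divide the first $ar$ coordinates into $r$ groups of size $a$, and consider the $a^r$ sets that contain one coordinate from each group. The number of these sets that share at least $z$ coordinates with a given one is at most
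\[
\binom rza^{r-z}\le\Big(\frac{er}{za}\Big)^za^r\le2^{-z}a^r.
\]
A greedy choice thus gives a family $\W$ of $2^{\lfloor r/\lambda\rfloor}$ sets, any two of which share fewer than $r/\lambda$ coordinates. Take all subcubes $R(W,\kappa)$ with $W\in\W$. Each has measure $\sigma^{-r}$, and each string lies in exactly $|\W|$ of them.

Now consider $j\le\lambda$ distinct subcubes. If two of them have the same set $W$, their intersection is empty. Otherwise they together fix at least $jr-\binom j2r/\lambda\ge jr/2$ coordinates, so their intersection has measure at most $\sigma^{-jr/2}$.
\end{proof}

\subsection{Choice of the parameters.}

Let $K=\lceil8A\omega/\gamma\rceil$ and $p=Kcs$, and assume that $p^{30}\le k\le\log n$. We set
\[
u=\frac k{p^{29}},\qquad\lambda=p^{13},\qquad r=\Big\lfloor\frac k{6\lambda}\Big\rfloor,\qquad L=k+r,\qquad\sigma=2^{\lfloor\gamma\log n/(4r)\rfloor},\qquad N=\Big\lceil\frac n{4^u}\Big\rceil.
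\]
Since $u\ge p\ge2^{17}$ and $k\le u^{30}$, and since $p\ge8/\gamma$, we have
\begin{equation}\label{eq:u}
32k\le2^u,\qquad16p^2\le2^u,\qquad4^u\le n^{\gamma/4}.
\end{equation}
Next, $p\le k/(12\lambda)\le r\le(\gamma/4)\log n$. Hence $\sigma\ge2$, and $b=r\log\sigma$ satisfies
\begin{equation}\label{eq:b}
\max\{p,\,(\gamma/8)\log n\}\le b\le(\gamma/4)\log n.
\end{equation}
Let $\R$ be the family given by Lemma~\ref{lem:subcubes}. It is $(b,\Delta,\lambda)$-scattered, where $\Delta\le2^b$ and
\begin{equation}\label{eq:Delta}
\log\Delta=\lfloor k/(6\lambda^2)\rfloor\ge k/(12p^{26}).
\end{equation}

\begin{corollary}\label{cor:subcubes}
A data structure in the stack model for range reporting with the family $\R$ on $N$ items, with $s$ registers, overhead $Q\le2cn^{1-\gamma}$ and cost $c$ per occurrence, uses at least $n\cdot2^u$ words.
\end{corollary}

\begin{proof}
We may assume that $Q\ge1$ and $S\le n^2$. Then $N,S,|\R|\le2^w$. By~\eqref{eq:b}, we have $Acsw/b\le8A\omega cs/\gamma\le p\le b$. By~\eqref{eq:u} and~\eqref{eq:b}, we have $t=N2^{-b}\ge n^{1-\gamma/2}$. Since $2c\le2^p\le2^b\le n^{\gamma/4}$ and $\Delta\le n^{\gamma/4}$, it follows that $\Delta Q\le n^{1-\gamma/2}\le t$.

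So Theorem~\ref{th:general} applies. By~\eqref{eq:Delta}, $\Delta^{1/(4p^2)}\ge2^{pu/48}\ge2^{5u}$. Together with~\eqref{eq:u}, this gives
\[
S\ge N(2^{4u}-3)\ge N\cdot2^{3u}\ge n\cdot2^u.\qedhere
\]
\end{proof}

\subsection{Dictionary look-up with mismatches and differences.}

For a range $R=R(W,\kappa)$ of $\R$, let $y_R$ be the string of length $L$ that agrees with $\kappa$ on $W$ and has a new letter $\blank$ in the other $k$ positions.

For the binary alphabet, we encode a letter $i\in[\sigma]$ as $e(i)=0^{i-1}10^{\sigma-i}$, and we let $e(\blank)=0^\sigma$. A string $z$ of length $L$ is encoded as
\[
E(z)=0^{2L}\,e(z[1])\cdots e(z[L])\,0^{2L}.
\]
The string $E(y_R)$ contains $r$ ones, and $E(z)$ contains $L=r+k$ ones for every $z\in[\sigma]^L$.

\begin{lemma}\label{lem:distance}
Let $z\in[\sigma]^L$ and $R\in\R$. If $z\in R$, then the Hamming distance between $y_R$ and $z$ is $k$, and so is that between $E(y_R)$ and $E(z)$. If $z\notin R$, then both edit distances exceed $k$.
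\end{lemma}

\begin{proof}
The first statement is immediate. For the second, suppose that at most $k$ operations turn $y_R$ into $z$. Each of the $k$ letters $\blank$ must be deleted or substituted, so there are no other operations. The lengths are equal, so there are no deletions, and $z\in R$.

Suppose now that at most $k$ operations turn $E(y_R)$ into $E(z)$. Each of them must increase the number of ones, so it inserts a one or changes a zero into a one. The lengths are equal, so there are no insertions. Hence every one of $E(y_R)$ is also a one of $E(z)$, and $z\in R$.
\end{proof}

The Hamming distance is at least the edit distance, so the lemma determines the answers for both measures.

\begin{proof}[Proof of Theorem~\ref{th:main} for dictionary look-up]
Let $x$ be an input for range reporting. In case (a), take the dictionary $x_1,\dots,x_N$ and represent a range $R$ by the query $y_R$. In case (b), take the dictionary $E(x_1),\dots,E(x_N)$ and the query $E(y_R)$. By Lemma~\ref{lem:distance}, the answers are exactly the items in $R$.

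It remains to bound the lengths. Let $\ell=L+2$ in case (a) and $\ell=L\sigma+5L+1$ in case (b). This bounds the length $m$ of the strings, and leaves room for the separators of the next section. In case (a) we have $\ell\le8k$. In case (b) we have $\ell\le8k\sigma$, and the assumption $k\ge p^{30}\sqrt{\log n}$ gives
\[
\log\sigma\le\frac{\gamma\log n}{4r}\le\frac{2p^{13}\log n}k\le\frac k{p^{29}}=u.
\]
In both cases~\eqref{eq:u} gives $\ell\le4^u/4$, and therefore
\begin{equation}\label{eq:length}
(N+1)\,\ell\le n,\qquad\ell\le n^{\gamma/4}\le n^{1-\gamma}.
\end{equation}
So the dictionary has total length at most $n$, and the overhead on our queries is at most $2cn^{1-\gamma}$. Corollary~\ref{cor:subcubes} gives the bound.
\end{proof}

\section{Lower bounds for text indexing}\label{sec:text}

We keep the parameters of Section~\ref{sec:dictionary}. We concatenate the dictionary strings with separators, chosen so that a pattern can match only a whole dictionary string.

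\subsection{Text indexing over large alphabets.}

Let $\#$ be another new letter. Define
\[
T=\#\,x_1\,\#\,x_2\,\#\cdots\#\,x_N\,\#,\qquad P_R=\#\,y_R\,\#.
\]
By~\eqref{eq:length}, the length of $T$ is at most $n$. We pad it to length $n$ with the letter $1$. The alphabet has $\sigma+2\le n$ letters.

\begin{lemma}\label{lem:textlarge}
The substrings of $T$ within Hamming or edit distance $k$ of $P_R$ are exactly the blocks $\#\,x_h\,\#$ with $x_h\in R$.
\end{lemma}

\begin{proof}
These blocks are at Hamming distance $k$ from $P_R$. Conversely, suppose that at most $k$ operations turn $P_R$ into a substring $X$ of $T$. The letter $\blank$ does not occur in $T$, so each operation deletes or substitutes one of its $k$ copies. Hence $X$ begins and ends with $\#$, and $2\le|X|\le L+2$. Consecutive copies of $\#$ in $T$ are $L+1$ positions apart, so $X=\#\,x_h\,\#$ for some $h$. Then nothing was deleted, and $x_h\in R$.
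\end{proof}

\subsection{Text indexing over the binary alphabet.}

Let $G=1^{L+1}$. Define
\[
T=G\,E(x_1)\,G\,E(x_2)\,G\cdots G\,E(x_N)\,G,\qquad P_R=E(y_R).
\]
By~\eqref{eq:length}, the length of $T$ is at most $n$. We pad it to length $n$ with ones.

\begin{lemma}\label{lem:textbinary}
The substrings of $T$ within Hamming or edit distance $k$ of $P_R$ are exactly the blocks $E(x_h)$ with $x_h\in R$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:distance}, it suffices to show that a substring $X$ within edit distance $k$ of $P_R$ is one of the blocks $E(x_h)$. Such a substring has length at least $|P_R|-k$ and contains at most $r+k=L$ ones. It therefore contains no whole copy of $G$, and so it overlaps at most one block. All letters outside the blocks are ones, so at most $L$ letters of $X$ lie outside the blocks.

It follows that $X$ overlaps some block $E(x_h)$ and misses at most $k+L\le2L$ of its letters. The block begins and ends with $2L$ zeros, so $X$ contains all its $L$ ones. Then $X$ contains no other ones, and hence lies inside the block. Finally, $X$ has $k$ more ones than $P_R$, so no operation is a deletion. Thus $|X|\ge|P_R|$, and $X$ is the whole block.
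\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} for text indexing]
Use Lemma~\ref{lem:textlarge} in case (a) and Lemma~\ref{lem:textbinary} in case (b). The occurrences of $P_R$ correspond one-to-one to the items in $R$, and the starting position of an occurrence determines its item independently of the input. An index for $T$ is therefore a data structure for range reporting on $x$, with the same space, registers and cost per occurrence. By~\eqref{eq:length}, its overhead is at most $2cn^{1-\gamma}$. By Corollary~\ref{cor:subcubes}, it uses at least $n\cdot2^u=n\cdot2^{k/p^{29}}$ words.
\end{proof}

\end{document}
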